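\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\cN{\mathcal N}\def\cM{\mathcal M}\def\cS{\mathcal S}\def\cC{\mathcal C}
\def\Rf{\mathbf{ref}}\def\Rd{\mathbf{red}}\def\Ex{\mathbf{exp}}
\def\Net{\mathbf{net}}\def\Aut{\mathrm{Aut}}

\title{On listing the non-isomorphic realizations\\ of a graphical degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The labelled realizations of a degree sequence can be listed efficiently. The
older problem, which comes from chemistry, is to list them up to isomorphism,
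and here the graph isomorphism problem appears to be in the way. We show that it
is not. For every degree sequence, a deterministic algorithm lists exactly one
realization of each isomorphism type with polynomial delay. The same holds for
connected realizations, bipartite and directed degree sequences, multigraphs, and
joint degree matrices. The main tool is an isomorphism-invariant substitute for
the Havel--Hakimi algorithm: a descent by swaps which takes any realization, in
polynomially many steps, to one whose symmetries are evident.

\smallskip\noindent
{\bf AMS classification (2020)}: Primary 05C07; Secondary 05C30, 05C60, 05C85.
\end{abstract}

\section{Introduction}\label{sec:intro}

When Senior \cite{Senior} studied graphs with prescribed degrees in 1951, he was
interested in the molecules that can be built from a given supply of atoms. Two
atoms of the same element cannot be told apart, so his objects were isomorphism
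types. The algorithmic theory which followed is mostly about labelled graphs. One
realization is found by the method of Havel \cite{Havel} and Hakimi
\cite{Hakimi}, and all the others can be reached from it by {\em swaps}
\cite{Petersen}. The labelled realizations can be listed without repetition and
with short waiting times \cite{Kim,Kiraly}. According to two recent preprints
\cite{FQW,OpenAI}, random swaps also sample them in polynomial time.

Erd\H os, Kir\'aly and Mikl\'os \cite{EKM} found the formula for the
swap-distance of two realizations. In discussing the construction of all
realizations they put the unlabelled version aside, regarding the isomorphism
problem as almost hopeless computationally. That version is the subject of this
paper. Efficiency will mean {\em polynomial delay}: the time before the first
output, between consecutive outputs, and after the last output is bounded by a
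polynomial in the number $n$ of vertices.

In practice such lists are produced by orderly generation \cite{Read} or by
canonical augmentation \cite{McKay}. There are programs made for regular graphs
\cite{Meringer} and for general degree sequences \cite{GLM}. These methods come
with no polynomial bound. The obvious way to a proved bound is to explore the
realizations by swaps and to compute a canonical form of each graph met. This has
polynomial delay if the degrees are bounded, by Babai and Luks \cite{BL}, and
quasi-polynomial delay in general, by Babai \cite{Babai}. Almost all labelled
regular graphs can be canonized in polynomial time \cite{Isaev}, but a complete
list has to contain the exceptions too.

For some other families polynomial delay is known without any isomorphism test.
Goldberg \cite{Goldberg} achieved it for all graphs on $n$ vertices. The work
closest to ours is that of Ramon and Nijssen \cite{RN}, who achieved it for
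monotone classes. They recognize a graph from its smaller subgraphs, which have
been listed and stored together with their automorphism groups. A similar use of
tables occurs in the ladder game of Schmalz \cite{Schmalz}. A degree sequence,
however, does not survive the deletion of an edge, and we cannot afford to list
all the subgraphs. For instance, the complete graph is the only realization of
its degree sequence, and every graph is one of its subgraphs.

Our main result is the following. To our knowledge it is new already for regular
graphs of unbounded degree.

\begin{theorem}\label{th:main}
There are deterministic algorithms which list, with polynomial delay, exactly one
member of each isomorphism type of
\begin{enumerate}[{\rm (i)}]
\item the graphs with a given degree sequence, or a given joint degree matrix;
\item the connected graphs with a given degree sequence;
\item the bipartite graphs with a given bipartite degree sequence;
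\item the directed graphs with a given directed degree sequence.
\end{enumerate}
\end{theorem}

We take the bookkeeping from \cite{RN,Schmalz}. The new part is a way of
simplifying a graph without changing its degrees. It must not depend on the names
of the vertices, so the Havel--Hakimi algorithm, which breaks ties by a
numbering, is of no use. Instead we make swaps until complete pieces split off,
replace each piece by a single point, and continue with the smaller structure,
much as in the Euclidean algorithm. Every structure met on the way encodes a
realization of the original sequence. Hence every new entry of the table is paid
for by a new output.

The polynomial in Theorem \ref{th:main} has high degree, and the memory used
grows with the length of the list. The theorem gives no polynomial isomorphism
test for two given graphs.

\medskip
Section \ref{sec:def} introduces the auxiliary structures. Section
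\ref{sec:undir} constructs the descent and proves (i) and (ii). The short Section
\ref{sec:bi} deduces (iii) and treats Senior's multigraphs. Section \ref{sec:dir}
supplies the additional arguments needed for (iv).

\section{Definitions, notations}\label{sec:def}

Graphs are simple unless we say otherwise. Their vertices may have colours from
$\{1,\ldots,n\}$, which isomorphisms must preserve. A {\em degree sequence}
prescribes how many vertices have each colour and degree. An isomorphism class is
called a {\em type}. We write $N(v)$ for the neighbourhood of $v$, put
$N[v]=N(v)\cup\{v\}$, and let $e(A)$ be the number of edges inside $A$. The
{\em swap} $xp,wy\Rightarrow xy,wp$ on four distinct vertices replaces the two
edges on the left by the two non-edges on the right.

We use the following known facts.
\begin{enumerate}[(F1)]
\item Two graphs on the same vertices, with the same degree at each vertex, are
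joined by a sequence of swaps \cite{Petersen}. If both are connected, all the
intermediate graphs can be chosen connected. Both statements also hold for
loopless multigraphs \cite{Taylor}.
\item From generators of a permutation group one can compute, in polynomial time,
an orbit, elements taking one of its points to each of the others, and generators
of a point stabilizer. The number of generators can be reduced to at most the
square of the degree \cite{FHL}.
\end{enumerate}
We work on a random access machine. Tables are kept as digital search trees, so
that a look-up takes time polynomial in the length of the key.

\begin{definition}
A {\em network} consists of a finite set of {\em points} partitioned into
numbered {\em cells}, a numbered list of {\em links}, and a string called its
{\em record}. A link is either a graph on one cell, or a {\em relation}
$\rho\subseteq X\times Y$, where $X$ and $Y$ are cells. We allow $X=Y$, and we
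always view a relation as a bipartite graph between disjoint copies of $X$ and
$Y$. An isomorphism is a bijection, between networks with equal records, which
preserves each cell and each link.

A network is {\em regular} if no link is empty, each graph is regular, and each
relation has constant degree on either side. The {\em scheme} of a regular
network consists of its record, the sizes of its cells, and the kind, cells and
degrees of each link.
\end{definition}

Thus a swap inside a link does not change the scheme. The record serves only to
remember how a network was obtained.

Any network $\cN$ is made regular by {\em colour refinement}. Start with the
partition into cells. In each round, split every class according to the numbers
of neighbours that its points have in each class, in each link (on both sides, in
the case of a relation). Order the parts lexicographically by these numbers. When
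nothing splits any more, take the classes as the new cells. Cut the links into
their pieces inside and between the new cells, and drop the empty pieces. The
piece of a graph between two different cells is a relation, with the earlier cell
as its first side. Append to the record the kinds and cells of the old links, and
the origin of each new cell and link. We denote the result by $\Rf(\cN)$.

\begin{prop}\label{pr:glue}
Let $\cM'$ be any network with the scheme of $\Rf(\cN)$, and let $\cM$ be obtained
by gluing its cells and links together as the record prescribes. Then
$\Rf(\cM)=\cM'$.
\end{prop}
\begin{proof}
The number of neighbours which a point of a given final cell has in a given union
of final cells, in a given link, is determined by the scheme. So, by induction,
the classes of every round are the same unions of final cells in $\cM$ as in
$\cN$.
\end{proof}

In particular, a point of $\cM$ has the same degrees as a point of the
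corresponding final cell of $\cN$, and it has equally many neighbours with any
prescribed degrees.

We regard a graph $G$ as a network. The cells are its colour classes, the links
are its parts inside and between them, and the record lists the colours. Let
$\Net(G)$ be the refinement of this network. Two graphs are {\em equivalent} if
$\Net(G)$ and $\Net(G')$ have the same scheme. Equivalent graphs have the same
degree sequence. They also have the same {\em joint degree matrix}, which gives
for all $i,j$ the number of edges joining vertices of degrees $i$ and $j$.

A relation is {\em thin} if all degrees on one of its sides are at most one. The
{\em weight} of a network is the number of edges in thin relations plus three
times the number of all other edges. Refinement does not increase it. In a
regular network a thin relation is a {\em function} from one cell onto a cell,
and its fibres have equal size.

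Finally, to {\em label} a network $\cN$ means to compute three things: a
{\em canonical form}, which is a network depending only on the type of $\cN$, an
isomorphism from $\cN$ onto this form, and generators of its automorphism group.
We label a graph $G$ by labelling $\Net(G)$.

\section{Undirected degree sequences}\label{sec:undir}

We begin with two lemmas which make a neighbourhood denser.

\begin{lemma}\label{lm:clique}
Let $v$ be a vertex of a regular graph, let $A=N[v]$, and let $B$ be the set of
the other vertices. If neither $A$ nor $B$ is a clique, then at most three swaps
increase $e(A)$ and leave $N(v)$ unchanged.
\end{lemma}
\begin{proof}
Take non-edges $xx'$ in $A$ and $yy'$ in $B$. Then $x,x'\ne v$, and by regularity
$x$ has a neighbour $p\in B$. Suppose that $xy$ is a non-edge. Since
$x\in N(p)\setminus N[y]$ and the degrees of $p$ and $y$ agree, there is a vertex
$w\in N(y)\setminus N[p]$. Perform $xp,wy\Rightarrow xy,wp$. This does not involve
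$v$, changes nothing inside $A$, and keeps $yy'$ a non-edge. In the same way make
$x'y'$ an edge. The edges removed in doing so contain $x'$ or $y'$, so $xy$
survives. Finish with $xy,x'y'\Rightarrow xx',yy'$.
\end{proof}

\begin{lemma}\label{lm:biclique}
Let a bipartite graph have degree $a$ on the side $P$ and degree $b$ on the side
$Q$, where $|Q|\ge 2a$. Let $uv$ be an edge, $u\in P$, such that $N(v)$ is not
completely joined to $N(u)$. Then at most two swaps increase the number of edges
between these two sets and leave the sets unchanged.
\end{lemma}
\begin{proof}
Take a non-edge $xy$ with $x\in N(v)$ and $y\in N(u)$. There are edges $xy'$ and
$x'y$ with $y'\notin N(u)$ and $x'\notin N(v)$. If $x'y'$ is a non-edge, then
$xy',x'y\Rightarrow xy,x'y'$ is the required swap.

Otherwise we first remove $x'y'$. The vertex $x'$ has at most $a-1$ neighbours
among the at least $a$ vertices of $Q\setminus N(u)$, so it has a non-neighbour
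$y''$ there. As $y'$ and $y''$ have equal degrees, there is a vertex
$x''\in N(y'')\setminus N(y')$. It differs from $u$ and from $x$. The swap
$x'y',x''y''\Rightarrow x'y'',x''y'$ changes no edge at $u$ or at a vertex of
$N(u)$, and it keeps $xy'$.
\end{proof}

Call a component of a link {\em full} if it is a complete graph or, in the case
of a relation, a complete bipartite graph. The other components form the
{\em rest} of the link.

\begin{definition}\label{def:rules}
For a regular network $\cN$, select the first of the following situations which
occurs, and the first link or pair of links for which it occurs. This choice
depends only on the scheme. If none occurs, $\cN$ is {\em terminal}. Otherwise
$\cN$ is {\em ripe} if the condition stated below holds, and {\em unripe} if it
fails. The operation is applied to ripe networks only.
\begin{enumerate}[(R1)]
\item {\em A link contains more than half of its possible edges.} There is no
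condition. Replace the link by its complement.

\item {\em A relation $\rho\subseteq X\times Y$ has degree $a\ge2$ on $X$ and
$b\ge2$ on $Y$.} The condition is that its rest has fewer than $2a$ points in $Y$.
Create a new cell with one point, a {\em hub}, for each full component. Delete the
edges of the full components, and join their points to their hubs by two new
relations, one for each side.

\item {\em A link is a $k$-regular graph on at least $2k+2$ points.} The condition
is that its rest has fewer than $2k+2$ points. Replace the full components by hubs
as in (R2), using one new relation.

\item {\em A link is a $k$-regular graph on $2k+1$ points, where $k\ge3$.} The
condition is that there is a clique $B$ of size $k$ such that every other point
has at most one neighbour in $B$. Delete the edges inside $B$.

\item {\em A link is a bijection $f:X\to Y$.} If $X\neq Y$, there is no condition.
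Identify each $x$ with $f(x)$, and delete $f$. If $X=Y$, the condition is that $f$
is the identity. Delete $f$.

\item {\em Two links are functions $f:X\to Y$ and $g:X\to Z$, with fibres of sizes
$b$ and $a$ respectively, where $2\le b\le a$.} Call a fibre of $f$ {\em nested} if
it lies in a fibre of $g$. The condition is that every fibre of $g$ contains
$\lfloor a/b\rfloor$ nested fibres. Whenever $f^{-1}(y)\subseteq g^{-1}(z)$, delete
the $b$ edges of $g$ at $f^{-1}(y)$, and put $(y,z)$ into a new relation
$g'\subseteq Y\times Z$.
\end{enumerate}
After the operation, append the cell sizes and link data of the old scheme to the
record, and refine. The result is the {\em reduct} $\Rd(\cN)$.
\end{definition}

The clique $B$ in (R4) is unique. Indeed, each of its points has exactly one
neighbour outside it, so a clique meeting both $B$ and its complement has two
points. Among the $k+1$ points outside $B$ the non-edges form a matching of size
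$k/2>1$, so there is no $k$-clique there. The clique is also easy to find. One
outside point $v$ has no neighbour in $B$, and $B$ is the complement of $N[v]$.

The conditions are chosen so that no rearrangement of the reduct can create a
further full component or nested fibre. This gives part (ii) of the next lemma,
on which the whole method rests.

\begin{lemma}\label{lm:reduce}
Let $\cN$ be ripe.
\begin{enumerate}[{\rm (i)}]
\item The weight of $\Rd(\cN)$ is smaller than that of $\cN$.
\item From any network $\cM'$ with the scheme of $\Rd(\cN)$ one can construct a ripe
network $\Ex(\cM')$ which has the scheme of $\cN$ and whose reduct is $\cM'$.
\item The constructions $\Rd$ and $\Ex$ are inverse to each other, and they carry
isomorphisms to isomorphisms.
\end{enumerate}
Here the names of newly created points are disregarded. All these constructions
take polynomial time.
\end{lemma}
\begin{proof}
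(i) In (R1) the number of edges decreases. If the link was thin, then it was a
function onto a single point, and it becomes empty. In (R2) and (R3) there is at
least one full component. For (R2) this is because (R1) does not occur, so that
$|Y|\ge2a$. Each full component has its weight lowered from $3ab$ to $a+b$, or
from $3\binom{k+1}2$ to $k+1$. In (R4) and (R5) edges are deleted. In (R6) both
$g$ and $g'$ are thin, and $b\ge2$ edges are replaced by one, at least once.

(ii) Undo the refinement by Proposition \ref{pr:glue}, obtaining $\cM$. It remains
to undo the operation. We use the observation made after that proposition. Rules
(R1) and (R5) are immediate. In (R5) with $X\ne Y$ we take a new copy of the
merged cell, and the record tells which ends of links belong to it.

In (R2) each hub of $\cM$ has $b$ neighbours in $X$ and $a$ in $Y$. On either side
a point has one hub and no edge of $\rho$, or it has no hub and its original
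degree. Replace each hub by a complete bipartite graph on its neighbours. This
restores the scheme of $\cN$. The number $r$ of points of $Y$ without a hub is the
same as in $\cN$, so $r<2a$ and $r\neq a$. Every component has at least $a$ points
in $Y$. Therefore the part without hubs is empty or is a single component which is
not full. So the network is ripe, and the operation gives back $\cM$. Rule (R3) is
the same, with $k+1$ in place of $a$.

In (R4) the link of $\cM$ has exactly $k$ points of degree one. They are pairwise
non-adjacent, and every other point has at most one neighbour among them. Make
them a clique. By uniqueness it is the clique which the operation deletes.

In (R6) a point $x$ of $\cM$ has no edge of $g$ exactly when $f(x)$ has an edge of
$g'$. For such $x$ put $g(x)=g'(f(x))$. Each fibre of $g$ now consists of
$\lfloor a/b\rfloor$ nested fibres coming from $g'$, and $a\bmod b$ other points.
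These are too few to form another nested fibre. So again the network is ripe and
the operation gives back $\cM$.

(iii) The steps just described recover $\cN$ from its reduct. Neither construction
makes a choice which depends on the names of the points.
\end{proof}

Next we measure how close a network is to being ripe. Its {\em potential} is
defined according to the selected situation. Pairs are compared
lexicographically, and an empty maximum is zero.
\begin{enumerate}
\item[(R2)] The number of full components; then the maximum, over the edges $uv$
of the rest, of the number of edges between $N(u)$ and $N(v)$.
\item[(R3)] The number of full components; then the maximum of $e(N[v])$ over the
points $v$ of the rest.
\item[(R4)] The maximum over $v$ of the pair $(e(N[v]),t(v))$, where $t(v)$ counts
the points of $N[v]$ which have a neighbour outside $N[v]$.
\item[(R5)] The number of fixed points of $f$.
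\item[(R6)] The number of nested fibres; then the maximum of $|F\cap F'|$, where
$F$ is a fibre of $f$ which is not nested, and $F'$ is a fibre of $g$ containing
fewer than $\lfloor a/b\rfloor$ nested fibres.
\end{enumerate}
A {\em patch} is a set $D$ of at most twelve possible edges of the selected link
(of $g$, in (R6)). We obtain $\cN\triangle D$ by exchanging edges and non-edges on
$D$. The patch is {\em improving} if $\cN\triangle D$ has the scheme of $\cN$ and a
greater potential. There are polynomially many patches, and isomorphisms map
improving patches to improving patches.

\begin{lemma}\label{lm:improve}
Every unripe network has an improving patch.
\end{lemma}
\begin{proof}
It suffices to increase the potential by at most three swaps.

In (R2) apply Lemma \ref{lm:biclique} to the rest, at an edge attaining the
maximum. The full components are not touched. Either a new one appears, or the
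second coordinate grows.

In (R3) apply Lemma \ref{lm:clique} to the rest in the same way. The set $A$ is
not a clique, since it would then be a full component. Hence some point of $B$ has
a neighbour in $A$, and at most $k-1$ neighbours in $B$. As $|B|\ge k+1$, the set
$B$ is not a clique either.

In (R4) let $v$ attain the maximum. Now $|B|=k$, so $B$ cannot span a $k$-regular
graph, and $A$ is not a clique. If $B$ is not a clique, use Lemma
\ref{lm:clique}. If it is, then exactly $k$ edges join it to the $k$ points of
$N(v)$. Since the network is unripe, some $x\in N(v)$ has at least two neighbours
in $B$. Let $y$ be one of them. Some $x'\in N(v)$ has none. Choose
$w\in N(x')\setminus N[x]$, so that $w\in N(v)$. The swap
$yx,wx'\Rightarrow yx',wx$ keeps $A$ and $e(A)$, and increases $t(v)$.

In (R5) take a point $x$ with $f(x)\ne x$, and exchange the values of $f$ at $x$
and $f^{-1}(x)$.

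In (R6) let $F,F'$ attain the maximum. At least $b$ points of $F'$ lie in no nested
fibre, while $|F\cap F'|<b$. So there are points $x\in F\setminus F'$ and
$x'\in F'\setminus F$, neither in a nested fibre. Exchange $g(x)$ and $g(x')$. All
nested fibres remain nested. Either a new one appears, or the second coordinate
grows.
\end{proof}

\begin{lemma}\label{lm:terminal}
A terminal network can be labelled in polynomial time.
\end{lemma}
\begin{proof}
Every relation is a function onto a smaller cell with at least two points, and at
most one function starts from each cell. So the functions arrange the cells, and
also the points, into rooted forests. Every graph among the links has $2k+1$
points, where $k\in\{1,2\}$. This number is prime, so no function starts from the
cell of such a graph. It is a root cell.

For each root cell which carries graphs, try its at most $120$ orderings, and take
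one for which the list of adjacency matrices is lexicographically least. Order the
other root cells arbitrarily. Order each remaining cell fibre by fibre, following
the order of the images. The resulting numbered network depends only on the type.
Its automorphism group is generated by lifts of the symmetries of the root cells,
together with the exchanges of two subtrees whose roots lie in one fibre.
\end{proof}

For example, $\Net(C_7)$ is unripe in situation (R3). One swap turns $C_7$ into
$C_3\cup C_4$, which is ripe. The triangle is replaced by a hub. In the subsequent
reductions the $4$-cycle is complemented and its two diagonals are replaced by
hubs, and we arrive at a terminal network.

\medskip
Starting from $\Net(G)$, where $G$ has $n$ vertices, we may reduce ripe networks
and apply improving patches to unripe ones. Call the networks obtained in this way
{\em descendants} of $\Net(G)$. The initial weight is at most $3n^2$, and no cell
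ever has more than $n$ points. So the potential takes at most $(n^2+1)^2$ values,
every such descent has length $O(n^6)$, and all descendants have polynomial size.

By Lemma \ref{lm:reduce}, each descendant $\cN$ can be expanded step by step into
a graph $G(\cN)$ equivalent to $G$. Moreover $\cN$ is isomorphic to an iterated
reduct of $\Net(G(\cN))$. If $\cN$ is not ripe, it is the last of these reducts.
Consequently
\begin{equation}\label{eq:faithful}
\cN\cong\cM \iff G(\cN)\cong G(\cM)\qquad\text{whenever $\cN$ and $\cM$ are not ripe.}
\end{equation}

We now introduce the table. It {\em stores} some pairwise non-isomorphic unripe
networks, with generators of their automorphism groups. It also has {\em entries}.
The key of an entry is a pair $(\cC,D)$ of a canonical form and a patch. Its
content is a stored network $\cS$ and an isomorphism $\cC\triangle D\to\cS$. The
table is initially empty. The procedure {\sc Label}$(\cN)$ works as follows.
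\begin{itemize}
\item If $\cN$ is terminal, use Lemma \ref{lm:terminal}.
\item If $\cN$ is ripe, label $\Rd(\cN)$ and apply $\Ex$ to the answer.
\item If $\cN$ is unripe, take any improving patch $D$ and label $\cN\triangle D$,
obtaining $\varphi:\cN\triangle D\to\cC$. If there is an entry $(\cS,\psi)$ with key
$(\cC,\varphi(D))$, return $\cS$, the isomorphism $\psi\varphi$, and the stored
generators. If there is none, the whole call fails, {\em stuck at} $\cN$.
\end{itemize}
A call follows a single descent, so it takes polynomial time.

\begin{lemma}\label{lm:table}
The table can be maintained so that {\sc Label} succeeds on an unripe network
exactly when it is isomorphic to a stored one. Given $\cN$, in polynomial time we
can either label $\cN$, or store one further network, which is $\cN$ or a
descendant of it.
\end{lemma}
\begin{proof}
While the first assertion holds, the success of {\sc Label} and the canonical form
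it returns depend only on the type of the input.

Run {\sc Label}$(\cN)$, and suppose that it is stuck at $\cS$. Run it on
$\cS\triangle D$ for every improving patch $D$ of $\cS$. If one of these calls is
stuck at $\cS'$, replace $\cS$ by its proper descendant $\cS'$ and try again. After
$O(n^6)$ attempts we have an unripe network $\cS$, not isomorphic to a stored one,
and labellings
$$
\varphi_D:\cS\triangle D\to\cC_D
$$
for all its improving patches $D$. We store $\cS$.

For each $D$, compute the orbit of $\varphi_D(D)$ under $\Aut(\cC_D)$. This is
possible by (F2), applied to the action on points and patches. For each member
$D'$ of the orbit choose $\alpha\in\Aut(\cC_D)$ with $\alpha\varphi_D(D)=D'$. Make
an entry with key $(\cC_D,D')$ and content $(\cS,(\alpha\varphi_D)^{-1})$.

To find $\Aut(\cS)$, fix an improving patch $D_0$. An automorphism takes it to an
improving patch $D$. The automorphisms which do so are precisely the maps
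$\varphi_D^{-1}\alpha\varphi_{D_0}$, where $\cC_D=\cC_{D_0}$ and
$\alpha\in\Aut(\cC_D)$ takes $\varphi_{D_0}(D_0)$ to $\varphi_D(D)$. So (F2) gives
generators of the stabilizer of $D_0$ and one element in each of its cosets. These
generate $\Aut(\cS)$, and we reduce their number by (F2).

It remains to check the first assertion. A successful call exhibits an isomorphism
onto a stored network. Conversely, let $\theta:\cM\to\cS$ be an isomorphism, and let
$E$ be the patch chosen by {\sc Label}$(\cM)$. Then $D=\theta(E)$ is improving and
$\cM\triangle E\cong\cS\triangle D$. So the recursive call succeeds, with some
$\varphi:\cM\triangle E\to\cC_D$. The automorphism
$\varphi\theta^{-1}\varphi_D^{-1}$ of $\cC_D$ takes $\varphi_D(D)$ to $\varphi(E)$,
so the required entry exists.
\end{proof}

Note that a canonical form, once it has been obtained, never changes.

\begin{theorem}\label{th:general}
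Let $\mathcal F$ be a family of graphs on $n$ vertices which is closed under
equivalence. Suppose that one member is given, and that for each member we can
compute in polynomial time a set of {\em adjacent} members. Suppose also that
adjacency is invariant under isomorphisms, and that every type in $\mathcal F$ can
be reached from the given member by passing to adjacent ones. Then the types in
$\mathcal F$ can be listed with polynomial delay.
\end{theorem}
\begin{proof}
Let the polynomial $q$ bound the number of adjacent members. We keep a list $L$ of
canonical forms, and a queue which initially holds the given member. Whenever the
canonical form of a graph is added to $L$, we put the graph in an output buffer and
append its adjacent members to the queue.

In one {\em round} we apply Lemma \ref{lm:table} to $\Net(G)$, where $G$ is the head
of the queue. If $G$ is labelled, we remove it from the queue, and we add its
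canonical form to $L$ unless it is there already. Otherwise a new network $\cS$ is
stored. The graph $G(\cS)$ is equivalent to $G$, so it belongs to $\mathcal F$. By
(\ref{eq:faithful}) and Lemma \ref{lm:table}, it could not be labelled before this
round, and it can be labelled now. So its type is new, and we add its canonical
form to $L$.

Each round takes polynomial time, and it shortens the queue or lengthens $L$.
Therefore after $t$ rounds
$$
t\le 1+(q+1)|L|.
$$
So we can output one graph from the buffer after every $q+2$ rounds. When the queue
is empty, $L$ contains the given type and is closed under adjacency. It is then
complete, and we output what remains in the buffer.
\end{proof}

\begin{theorem}\label{th:undir}
The non-isomorphic realizations of any degree sequence, and of any joint degree
matrix, can be listed with polynomial delay.
\end{theorem}
\begin{proof}
Both families are closed under equivalence. Call two members adjacent if they
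differ by a swap. For a degree sequence use the Havel--Hakimi realization and (F1).
For a joint degree matrix, a realization can be constructed in polynomial time,
and any two are joined by swaps which preserve the matrix \cite{CDEM}.
\end{proof}

\begin{remark}
The algorithm also provides the automorphism group of each graph in the list. Once
it has finished, the table identifies any given realization with a member of the
list in polynomial time.
\end{remark}

Connected realizations need a further idea. Our patches may disconnect a graph, and
we cannot simply discard the disconnected outputs, since they may be far more
numerous than the connected ones.

\begin{theorem}\label{th:conn}
The non-isomorphic connected realizations of any degree sequence can be listed with
polynomial delay.
\end{theorem}
\begin{proof}
One connected realization, if there is any, can be found in polynomial time
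\cite{Hakimi}. We search the connected realizations by swaps, using (F1). If they
are trees, the usual canonical form for trees suffices. So assume that they contain
cycles.

We change {\sc Label} in one respect. If $G(\cN)$ is disconnected, we label its
components separately and sort their canonical forms. The automorphism group is
generated by the groups of the components and by exchanges of isomorphic
components. Lemma \ref{lm:reduce} carries the answer over to $\cN$. A call now
follows at most $2n$ descents, and the number of vertices drops whenever we pass to
a component. So Lemma \ref{lm:table} holds with $O(n^7)$ attempts, if passing to a
component is also counted as a descending step. Every stored network now has a
connected graph $K$. If $K$ has $n$ vertices, we proceed as in Theorem
\ref{th:general}. We must show how to pay for a {\em small} $K$, with fewer
vertices.

Every such $K$ is a component of a realization in which all components contain
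cycles, and the procedure can carry this realization along. To see this, note that
the component of a vertex contains a cycle exactly when an infinite
non-backtracking walk starts there. The sequence of cells visited by such a walk can
be followed in any equivalent graph, from any vertex of the first cell. So the
property persists when a component is replaced by an equivalent graph.

Two components with cycles can be merged by a swap on one cycle edge of each, and the
result again contains a cycle. Merge in this way all the components other than $K$,
and then merge the result with $K$. We obtain a connected realization $G_K$. Call $K$
a {\em piece} of a connected graph $G$ if it is isomorphic to a component of a graph
obtained from $G$ by one swap. Then $K$ is a piece of $G_K$. A graph has at most
$2n^4$ pieces up to isomorphism, and {\sc Label} recognizes those which belong to
stored networks.

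We may not yet be able to label $G_K$. Nevertheless, when $K$ is stored we
{\em accept} it and put $G_K$ in the buffer, unless one of the following holds:
\begin{enumerate}[(a)]
\item $G_K$ can be labelled, and its canonical form is in $L$;
\item some previously accepted $K'$ is a piece of $G_K$, and $K$ is a piece of
$G_{K'}$.
\end{enumerate}
When the canonical form of a graph $G$ enters $L$, we now put $G$ in the buffer only
if it is not isomorphic to $G_K$ for any accepted piece $K$ of $G$. This can be
tested by running {\sc Label} on these graphs $G_K$, because $G$ can be labelled.
All the tests take polynomial time.

No type enters the buffer twice. Indeed, $G_K\cong G_{K'}$ implies (b), and the two
other tests exclude coincidences between the graphs $G_K$ and the graphs of $L$. Let
$z$ be the number of graphs put in the buffer so far. Then $|L|\le z$. Every small
stored $K$, whether accepted or not, is a piece of one of these $z$ graphs. Hence the
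number of rounds is at most $1+(q+1+2n^4)z$, and we conclude as before.
\end{proof}

Two natural strengthenings are not reached by our method.

\begin{conj}
The types of realizations of any degree sequence can be listed with polynomial delay
in polynomial space.
\end{conj}

\begin{conj}
For any degree sequence, a type of realization can be sampled almost uniformly in
polynomial time.
\end{conj}

\section{Undirected bipartite degree sequences}\label{sec:bi}

We give the two sides of a bipartite graph different colours. The realizations of a
bipartite degree sequence then form a family closed under equivalence. By Ryser
\cite{Ryser}, one of them can be constructed greedily, and any two are joined by
swaps which respect the sides. Thus Theorem \ref{th:general} gives the following.

\begin{theorem}\label{th:bi}
The non-isomorphic realizations of any bipartite degree sequence can be listed with
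polynomial delay.
\end{theorem}

Equivalently, we can list the $0$--$1$ matrices with given row and column sums up to
permutations of rows and columns, or the hypergraphs with given degrees and edge sizes
up to isomorphism, repeated edges being allowed.

Subdividing every edge turns a loopless multigraph into a bipartite graph with degree
two on one side. The merging swaps in the proof of Theorem \ref{th:conn} can be chosen
to respect the sides, and (F1) holds for multigraphs. So that proof also covers
Senior's setting, with colours standing for the chemical elements.

\begin{theorem}
The types of loopless multigraphs with prescribed colours and degrees, and the types
of connected ones, can be listed with delay polynomial in the number of vertices and
edges.
\end{theorem}

\section{Directed degree sequences}\label{sec:dir}

Directed graphs have no loops and no parallel arcs, but they may have opposite arcs. We
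write $xy$ for the arc from $x$ to $y$. Their usual bipartite representation does not
reduce the problem to Theorem \ref{th:bi}, because an isomorphism has to permute its
two sides in the same way. We therefore return to networks.

A link on one cell may now be a directed graph. It is $k$-regular if all its in- and
out-degrees equal $k$, and refinement counts in- and out-neighbours separately. The
arcs between two cells form two relations, one for each direction. A {\em clique} is a
complete directed graph, components are weak components, and $e(A)$ counts arcs. Only
(R3) and (R4) need new arguments.

\begin{lemma}\label{lm:dirclique}
Let $v$ be a vertex of a regular directed graph, let $A=N^+(v)\cup\{v\}$, and let $B$ be
the set of the other vertices. If neither $A$ nor $B$ is a clique, then at most three
swaps increase $e(A)$ and leave $N^+(v)$ unchanged.
\end{lemma}
\begin{proof}
Take missing arcs $xx'$ in $A$ and $y'y$ in $B$. Then $x\neq v$, and $x$ has an
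out-neighbour $p\in B$. Suppose that $xy$ is missing. If there is a vertex $w\ne p$ in
$N^-(y)\setminus N^-(p)$, perform $xp,wy\Rightarrow xy,wp$. Here $w\ne v$, nothing
changes inside $A$, and $y'y$ is still missing. If there is no such $w$, then
$$
N^-(y)=\big(N^-(p)\setminus\{x\}\big)\cup\{p\}.
$$
Since $y'\notin N^-(y)$, it follows that $y'\ne p$ and that $y'p$ is missing. In this
case we use $p$ in place of $y$. Either way, $xy$ is now an arc.

The vertex $x'$ has an in-neighbour in $B$. The same argument with all arcs reversed
makes $y'x'$ an arc, possibly for a new choice of $y'$. It changes only arcs whose tail
is in $B$, so it preserves $xy$ and $N^+(v)$. Finish with $xy,y'x'\Rightarrow xx',y'y$.
\end{proof}

In the potentials we replace $N[v]$ by this set $A$. Rule (R3) is then treated exactly
as before.

In (R4) the condition becomes the following: there is a $k$-clique $B$ such that every
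other point has at most one out-neighbour and at most one in-neighbour in $B$. This
clique is again unique. A clique meeting both $B$ and its complement has two points.
Outside $B$ there are $k$ missing arcs, with distinct tails and distinct heads, and the
removal of one point removes at most $2<k$ of them. To find $B$ we try the complements
of the sets $N^+(v)\cup\{v\}$. Lemma \ref{lm:reduce} holds with the same proof.

Let $t(v)$ be the number of points of $A$ with an out-neighbour in $B$, plus the number
with an in-neighbour in $B$. To prove Lemma \ref{lm:improve} it remains to consider the
case where $B$ is a clique and the condition fails. Then exactly $k$ arcs go from
$A\setminus\{v\}$ to $B$, and exactly $k$ go from $B$ to $A$.

\medskip\noindent{\bf Case 1}: some $x\in A$ has at least two out-neighbours in $B$. Let
$y$ be one of them. Some $x'\in A\setminus\{v\}$ has none, so it sends arcs to all other
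points of $A$. At least two points of $A\setminus\{x\}$ receive no arc from $x$. Choose
such a point $w\neq x'$, and perform $xy,x'w\Rightarrow x'y,xw$.

\medskip\noindent{\bf Case 2}: some $x\in A$ has at least two in-neighbours in $B$. Let $y$
be one of them. Some $x'\in A$ has none, so it receives arcs from all other points of
$A$. At least two points of $A\setminus\{x\}$ send no arc to $x$. Choose such a point
$w\ne x'$, and perform $yx,wx'\Rightarrow yx',wx$. Here $w\neq v$, since $v$ sends arcs
to all other points of $A$.

\medskip
In both cases $N^+(v)$ and $e(A)$ are unchanged and $t(v)$ increases.

\begin{theorem}\label{th:dir}
The non-isomorphic realizations of any directed degree sequence can be listed with
polynomial delay.
\end{theorem}
\begin{proof}
We have extended Lemmas \ref{lm:reduce} and \ref{lm:improve}. The proofs of Lemmas
\ref{lm:terminal} and \ref{lm:table} and of Theorem \ref{th:general} apply as written. The
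realizations form a family closed under equivalence, and one of them is found by the
algorithm of Kleitman and Wang \cite{KW}. Any two are joined by swaps and reversals of
directed triangles \cite[Section 5]{EKM}. We take these two operations as the adjacency.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\end{document}
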